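\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\sync}{\textup{SUJSQ}^{\textup{det}}(\delta)}
\newcommand{\async}{\textup{AUJSQ}^{\textup{exp}}(\delta)}

\title{Short Proofs for Hyper-Scalable JSQ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Boor, Borst and van Leeuwaarden studied a dispatcher that sends
each job to the server with the lowest queue estimate, and refreshes its
estimates at rate~$\delta$ per server. They proved that at load
$\lambda<1$ the fluid-level queue lengths are eventually bounded under
periodic synchronous updates, and that queueing disappears when
$\delta>\lambda/(1-\lambda)$. They also found the fixed point for
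asynchronous exponential updates.

We give short proofs of all three results. The two synchronous results
follow from a single Lyapunov inequality. It lowers the queue length
bound to $\lceil\lambda/((1-\lambda)\delta)\rceil$ and also covers the
critical frequency $\delta=\lambda/(1-\lambda)$. The asynchronous fixed
point is read off from the distribution of the estimation error.
\end{abstract}

\section{Introduction}

{\em Background and motivation.}
Join-the-Shortest-Queue (JSQ) needs current information on every server,
which is expensive in a large system. The hyper-scalable schemes
of~\cite{BBL19} work with estimates instead. An arriving job goes to a
server with the lowest estimate, ties being broken uniformly at random,
and that estimate is raised by one. Service completions go unnoticed
until the server sends an update, which resets its estimate to the true
queue length.

{\em Hyper-scalable algorithms.}
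There are $N$ servers with unit-mean exponential service times, and jobs
arrive as a Poisson process of rate $\lambda N$, with $0<\lambda<1$. In
the scheme $\sync$, all servers report together every $T=1/\delta$ time
units. In the scheme $\async$, each server reports at the points of its
own Poisson process of rate~$\delta$.

The main results of~\cite{BBL19} are three propositions on the fluid
equations that describe these schemes as $N\to\infty$: a queue length
bound and a no-queueing threshold for $\sync$ \cite[Section~4.2]{BBL19},
and the fixed point for $\async$ \cite[Section~5.2]{BBL19}. We prove all
three from the fluid equations alone. The passage from the $N$-server
system to these equations is not part of the propositions, and we do not
treat it.

{\em Discussion of related work.}
To our knowledge, the only earlier proofs of the two synchronous
propositions are those in~\cite{BBL19}. They use eight lemmas and two
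corollaries, and rest on comparisons with systems without arrivals,
inequalities for truncated Poisson variables, a descent through the
levels, and a separate case analysis for the threshold. We keep two ideas
from those proofs: tracking both the total queue mass and the mass above
a level, and counting the arrivals needed to lift the minimum estimate to
that level. Taking a maximum of linear functions as a Lyapunov function
is a standard device for fluid models, see for instance~\cite{DW96}.
Anselmi and Dufour~\cite{AD18} use the total mass in a Lyapunov argument
for the related power-of-$d$ scheme with memory. They also obtain a fixed
point on two adjacent estimates, and compute its mean estimation error.

Hellemans, Kielanski and Van Houdt~\cite{HKV22} analyze the asynchronous
scheme with phase-type job sizes through the Markov chain of one tagged
server, whose two parameters they determine from the idle probability. We
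use their viewpoint in Section~\ref{sec:async}; the flux balance behind
it already appears in \cite[Appendix~D]{BBL19}. What we add there is the
use of the estimation error to solve the chain. The number
$\lceil\lambda/((1-\lambda)\delta)\rceil$ occurs in
\cite[Theorem~4.7]{HKV22} as a bound for that stationary asynchronous
chain. Here it arises as a long-term bound for every synchronous
trajectory of finite mass.

{\em Organization of the paper.}
Section~\ref{sec:key} explains the ideas and Section~\ref{sec:not} fixes
the notation. Sections~\ref{sec:sync} and~\ref{sec:async} contain the
statements and proofs for synchronous and asynchronous updates, and
Section~\ref{sec:conc} concludes.

\section{Key findings and contributions}
\label{sec:key}

{\em One argument for both synchronous results.}
Fix a level~$L$, let $Q$ be the mean queue length, and let $Q^{>L}$ be
the mean number of jobs in positions beyond~$L$. Two facts drive the
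proof. First, after an update no job is placed beyond position~$L$ until
all estimates have reached~$L$. Hence, until the next update, $Q^{>L}$
cannot exceed the value that
\[
\Phi_L=\max\{Q^{>L},\;Q+\lambda T-L\}
\]
had at the update. Second, a busy server holds at most $L$ jobs in its
first $L$ positions, so the fraction of busy servers is at least
$(Q-Q^{>L})/L$. Together these facts make $\Phi_L$ decrease from one
update to the next whenever $\lambda L\le L-\lambda T$. For general~$L$
this gives the queue length bound (Proposition~\ref{prop:bound}). For
$L=1$ the condition reads $\delta\ge\lambda/(1-\lambda)$, and gives the
no-queueing result (Proposition~\ref{prop:zero}).

{\em The estimation error.}
Assigning a job raises the estimate and the queue length by the same
amount. Their difference therefore only feels service completions and
updates. Under asynchronous updates it has geometric tail probabilities
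up to the minimum estimate, whatever the assignment rate. This replaces
the coupled recursions of~\cite{BBL19} in the derivation of the fixed
point (Proposition~\ref{prop:fp}).

\section{Notation and preliminaries}
\label{sec:not}

We follow the notation of~\cite{BBL19}. A fluid state is a probability
vector $y=(y_{i,j})_{0\le i\le j}$, where $y_{i,j}$ is the fraction of
servers with queue length~$i$ and estimate~$j$. Put
\[
v_i=\sum_{j\ge i}y_{i,j},\qquad
w_j=\sum_{i\le j}y_{i,j},\qquad
z_k=\sum_{i\ge k}v_i,\qquad
m=\min\{j:w_j>0\},
\]
and, for integers $L\ge0$,
\[
Q^{>L}=\sum_{k>L}z_k=\sum_i(i-L)^+v_i,\qquad Q=Q^{>0}.
\]
Along a trajectory we write $Q(t)$, $m(t)$, and so on. Differential
equations and inequalities hold almost everywhere.

\section{Synchronous updates}
\label{sec:sync}

Subsection~\ref{sub:dyn} states the fluid equations for $\sync$ and four
direct consequences. Subsection~\ref{sub:perf} uses these to prove the
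two propositions.

\subsection{Fluid-limit dynamics}
\label{sub:dyn}

On each interval $[kT,(k+1)T)$, the coordinates of a fluid trajectory are
absolutely continuous and satisfy
\begin{equation}\label{eq:fluid}
y_{i,j}'=y_{i+1,j}\ind{i<j}-y_{i,j}\ind{i>0}
+\lambda p_{i-1,j-1}\ind{i>0}-\lambda p_{i,j},
\end{equation}
where $p_{i,m}=y_{i,m}/w_m$ and $p_{i,j}=0$ for $j\ne m$. An update moves
all mass to the diagonal without changing queue lengths:
$y_{i,i}(kT)=v_i(kT^-)$. As in the proofs in~\cite{BBL19}, time~$0$ is an
update moment, so $y(0)$ is diagonal. The convergence statements below
extend to other initial states by restarting the clock at~$T$.

Assume $Q(0)<\infty$. Let $r_i=\sum_jp_{i,j}$ be the fraction of arrivals
that join a queue of length~$i$. The absolute values of all terms on the
right of~\eqref{eq:fluid}, summed over $(i,j)$, total at most
$2+2\lambda$. We may thus sum the integrated equations over any set of
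states, which gives
\[
z_k'=\lambda r_{k-1}-v_k\quad(k\ge1),\qquad
w_j'=\lambda\ind{m=j-1}-\lambda\ind{m=j}.
\]
The $z_k$ do not jump at updates, and their equations may again be
summed because $\sum_ir_i=\sum_iv_i=1$.

Fix an integer $L\ge1$. Since $v_{L+1}\le z_{L+1}$,
\begin{equation}\label{eq:decay}
z_{L+1}(t)\ge\ee^{-(t-s)}z_{L+1}(s),\qquad 0\le s\le t.
\end{equation}
An arrival joins a queue of length at most~$m$, so
\begin{equation}\label{eq:tail}
(Q^{>L})'=\lambda\sum_{i\ge L}r_i-z_{L+1}\le\lambda\ind{m\ge L}-z_{L+1}.
\end{equation}
Since $Q-Q^{>L}=z_1+\dots+z_L\le Lz_1$,
\begin{equation}\label{eq:mass}
Q'=\lambda-z_1\le\lambda-\frac{Q-Q^{>L}}{L},
\qquad\text{with equality for }L=1.
\end{equation}
Finally, let $R_L=\sum_{j<L}(L-j)w_j$ be the room below level~$L$
according to the estimates. It is positive exactly when $m<L$, and the
equation for $w_j$ gives $R_L'=-\lambda\ind{R_L>0}$ between updates. The
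estimates are exact at an update, so for $0\le t<T$,
\begin{equation}\label{eq:room}
R_L(kT+t)=\bigl(R_L(kT)-\lambda t\bigr)^+,\qquad
R_L(kT)=L-Q(kT)+Q^{>L}(kT).
\end{equation}

\subsection{Performance in the fluid limit}
\label{sub:perf}

Call an integer $L$ {\em admissible} if $L\ge\lambda T/(1-\lambda)$.

\begin{proposition}[Bounded queue length for $\sync$]
\label{prop:bound}
Let $L$ be admissible and $Q(0)<\infty$. Then $Q^{>L}(t)\to0$ as
$t\to\infty$. In particular, the fraction $z_{L+1}(t)$ of servers with
more than $L$ jobs tends to zero. If $z_{L+1}(0)=0$ and
$Q(0)\le L-\lambda T$, then $z_{L+1}(t)=0$ for all $t\ge0$.
\end{proposition}

In~\cite{BBL19} the assertions on $z_{L+1}$ are made for
$L=s(\lambda,T)$, the least positive integer with
\[
\lambda T<\Bigl(1-\frac{\lambda T+1}{L}\Bigr)\mathbb{E}[\min\{G,L\}],
\]
where $G$ is Poisson with mean~$T$. The expectation is at most~$T$, so
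this inequality forces $\lambda<1-(\lambda T+1)/L$. Hence
\[
s(\lambda,T)>\frac{\lambda T+1}{1-\lambda}
>\Bigl\lceil\frac{\lambda T}{1-\lambda}\Bigr\rceil .
\]
Thus $s(\lambda,T)$ is admissible, and Proposition~\ref{prop:bound}
contains the original result and always improves its bound. For example,
when $\lambda=0.7$ and $\delta=0.85$, the bound drops from $7$ to~$3$.

The proof needs one lemma on the nonnegative function
$\Phi_L=\max\{Q^{>L},\,Q+\lambda T-L\}$.

\begin{lemma}\label{lem:drift}
Let $L$ be admissible. There is a constant $c=c(L,T)>0$ such that, for
all $k\ge0$ and $0\le t\le T$,
\[
Q^{>L}(kT+t)\le\Phi_L(kT),\qquad
\Phi_L((k+1)T)\le\Phi_L(kT)-c\,z_{L+1}(kT).
\]
\end{lemma}

\begin{proof}
It suffices to take $k=0$. Write $\phi=\Phi_L(0)$ and $z=z_{L+1}(0)$.
By~\eqref{eq:room},
\[
Q^{>L}(0)+\lambda\int_0^T\ind{m(t)\ge L}\,dt
=Q^{>L}(0)+\bigl(\lambda T-R_L(0)\bigr)^+=\phi .
\]
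Integrating~\eqref{eq:tail} and using~\eqref{eq:decay}, we get
\begin{equation}\label{eq:key}
Q^{>L}(t)\le\phi-(1-\ee^{-t})z,\qquad 0\le t\le T,
\end{equation}
which proves the first claim.

Now put $V(t)=Q(t)+\lambda T-L-\phi$, so that $V(0)\le0$.
By~\eqref{eq:mass}, \eqref{eq:key} and admissibility,
\[
LV'\le\lambda L-Q+\phi-(1-\ee^{-t})z
=\underbrace{\lambda T-(1-\lambda)L}_{\le\,0}-V-(1-\ee^{-t})z .
\]
Multiplying by $\ee^{t/L}$ and integrating gives $V(T)\le-cz$, where
\[
c=\frac1L\int_0^T\ee^{-(T-t)/L}(1-\ee^{-t})\,dt\in(0,1-\ee^{-T}].
\]
Together with~\eqref{eq:key} at $t=T$, this shows that both terms in the
maximum defining $\Phi_L(T)$ are at most $\phi-cz$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Lemma~\ref{lem:drift} gives
\[
\sup_{t\ge0}Q^{>L}(t)\le\Phi_L(0),\qquad
c\sum_{k\ge0}z_{L+1}(kT)\le\Phi_L(0).
\]
The first bound proves the last assertion, whose hypotheses say that
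$\Phi_L(0)=0$. The second gives $z_{L+1}(kT)\to0$. By~\eqref{eq:decay} we
have $z_{L+1}(t)\le\ee^Tz_{L+1}(kT)$ for $(k-1)T\le t\le kT$, so
$z_{L+1}(t)\to0$. Every integer $K\ge L$ is admissible too, and therefore
\[
Q^{>L}(t)\le(K-L)z_{L+1}(t)+Q^{>K}(t)\le(K-L)z_{L+1}(t)+\Phi_K(0).
\]
Let $t\to\infty$ and then $K\to\infty$. Since $Q(0)<\infty$, we have
$\Phi_K(0)\to0$, and hence $Q^{>L}(t)\to0$.
\end{proof}

We turn to the case where $L=1$ is admissible. For $0\le t<T$, let
$y^\circ(t)$ be the state with
\[
y^\circ_{0,0}(t)=1-\lambda-\lambda t,\qquad
y^\circ_{0,1}(t)=\lambda t,\qquad
y^\circ_{1,1}(t)=\lambda,
\]
and all other coordinates zero.

\begin{proposition}[No-queueing threshold for $\sync$]
\label{prop:zero}
Suppose that $\delta\ge\lambda/(1-\lambda)$.
\begin{enumerate}
\item[(a)] If $y(0)=y^\circ(0)$, then $y(kT+t)=y^\circ(t)$ for all
$k\ge0$ and $0\le t<T$.
\item[(b)] If $Q(0)<\infty$, then $y(kT+t)\to y^\circ(t)$ in $\ell^1$ as
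$k\to\infty$, uniformly in $0\le t<T$.
\end{enumerate}
\end{proposition}

In~\cite{BBL19} this is proved for $\delta>\lambda/(1-\lambda)$; the
state called $y^*$ there is $y^\circ(0)$.

\begin{proof}
The hypothesis says that $\lambda T\le1-\lambda$, so $L=1$ is admissible
and $Q^{>1}\to0$ by Proposition~\ref{prop:bound}. By~\eqref{eq:mass},
\[
Q'=\lambda-Q+Q^{>1},
\]
and hence $Q\to\lambda$. As $z_1=Q-Q^{>1}$ and $z_2\le Q^{>1}$, it
follows that $v_0\to1-\lambda$ and $v_1\to\lambda$. Applying
\eqref{eq:room} with $L=1$ and $L=2$, we find, uniformly in $0\le t<T$,
\[
w_0(kT+t)\to1-\lambda-\lambda t,\qquad
(2w_0+w_1)(kT+t)\to2-\lambda-\lambda t .
\]
Subtraction gives $w_0+w_1\to1$, so the total mass on estimates $j\ge2$
vanishes. Thus $y_{1,1}=v_1-\sum_{j\ge2}y_{1,j}\to\lambda$. Since
$y_{0,0}=w_0$ and $y_{0,1}=w_1-y_{1,1}$, this proves~(b).

In case~(a) we have $z_2(0)=0$ and $Q(0)=\lambda\le1-\lambda T$. So
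$Q^{>1}\equiv0$ by Proposition~\ref{prop:bound}, and then
$Q\equiv\lambda$. Every limit above is now an equality.
\end{proof}

By~\eqref{eq:tail}, the mass of jobs that arrive in $[kT,(k+1)T)$ and
have to wait is
\[
Q^{>1}((k+1)T)-Q^{>1}(kT)+\int_{kT}^{(k+1)T}z_2(t)\,dt .
\]
In the setting of Proposition~\ref{prop:zero} it therefore tends to zero.

\section{Asynchronous updates}
\label{sec:async}

Subsection~\ref{sub:adyn} states the fluid equations for $\async$, and
Subsection~\ref{sub:fp} determines their fixed point.

\subsection{Fluid-limit dynamics}
\label{sub:adyn}

A server that reports a short queue is at once filled up to the level of
the other estimates. Filling such servers up to level~$k$ uses arrivals
at rate $u_k=\delta\sum_i(k-i)^+v_i$. Let
$n=\max\{k\le m:u_k\le\lambda\}$, and let $\zeta=\lambda-u_n$ be the
remaining arrival rate.\footnote{For $u_m>\lambda$, the formula printed
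in~\cite{BBL19} is $n=\min\{k:u_k>\lambda\}$. This is one too large, as
it makes the rate $\zeta$ negative. The fixed points are unaffected,
since $\zeta<0$ gives $w_n'=\delta(\sum_{k\le n}v_k-w_n)-\zeta>0$.}
The fluid equations are, for $j\ge n$,
\begin{equation}\label{eq:afluid}
\begin{split}
y_{i,j}'={}&y_{i+1,j}\ind{i<j}-y_{i,j}\ind{i>0}
+\zeta q_{i-1,j-1}\ind{i>0}-\zeta q_{i,j}\\
&+\delta\ind{i=j=n}\sum_{k<n}v_k+\delta v_i\ind{i=j}-\delta y_{i,j},
\end{split}
\end{equation}
where $q_{i,n}=y_{i,n}/w_n$ and $q_{i,j}=0$ for $j\ne n$.

If $n<m$, then $w_n=0$. Whichever distribution is then taken for
$q_{\cdot,n}$, summing~\eqref{eq:afluid} over~$i$ gives
$w_n'=\delta\sum_{k\le n}v_k-\zeta=u_{n+1}-\lambda>0$. The fixed points
are thus the states with $n=m$ at which the right side
of~\eqref{eq:afluid} vanishes.

\subsection{Fixed-point analysis}
\label{sub:fp}

For $\nu\ge0$ and integers $m\ge0$, put
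\[
a=\frac1{1+\delta},\qquad b=\frac1{1+\delta+\nu},\qquad
f_m(\nu)=\frac{\delta ab^{m-1}}{(1+\nu)(\delta+\nu)}
=\frac{\delta ab^m}{1+\nu}\Bigl(1+\frac1{\delta+\nu}\Bigr).
\]
The last form shows that $f_m$ is a decreasing bijection from
$[0,\infty)$ onto $(0,a^m]$. Note also that $1-a=\delta a$.

\begin{proposition}[Fixed point for $\async$]
\label{prop:fp}
The equations~\eqref{eq:afluid} have exactly one fixed point~$y^*$. Let
$m=m^*=\lfloor-\log(1-\lambda)/\log(1+\delta)\rfloor$, and let $\nu\ge0$
be the unique solution of
\begin{equation}\label{eq:nu}
a^{m+1}+\delta af_m(\nu)=1-\lambda .
\end{equation}
Then $y^*_{i,j}=0$ for $j\notin\{m,m+1\}$, and
\begin{align*}
y^*_{0,m}&=f_m(\nu),&
y^*_{i,m}&=\frac{\delta ab^{m-i}}{1+\nu}\quad(1\le i\le m),\\
y^*_{0,m+1}&=a^{m+1}-af_m(\nu),&
y^*_{1,m+1}&=\delta y^*_{0,m+1},\\
&&y^*_{i,m+1}&=\delta a^{m+2-i}-y^*_{i-1,m}\quad(2\le i\le m+1).
\end{align*}
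In particular, if $a^m=1-\lambda$, then $\nu=0$, $y^*_{0,m}=1-\lambda$,
$y^*_{i,m}=\delta a^{m+1-i}$ for $1\le i\le m$, and $y^*_{i,m+1}=0$ for
all~$i$.
\end{proposition}

\begin{proof}
{\em A single-server chain.}
For any $m\ge0$ and $\nu\ge0$, consider the Markov chain on
$\{(i,j):0\le i\le j,\ j\ge m\}$ with transitions
\begin{align*}
(i,j)&\to(i-1,j)&&\text{at rate }\ind{i>0},\\
(i,m)&\to(i+1,m+1)&&\text{at rate }\nu,\\
(i,j)&\to(\max\{i,m\},\max\{i,m\})&&\text{at rate }\delta.
\end{align*}
Its rates are bounded, the state $(m,m)$ can be reached from every state,
and the finite set of states with $j\le m+1$ is closed. So the chain has
a unique stationary distribution, which lives on that set and has
$w_m>0$.

When $n=m$ and $\nu=\zeta/w_m$, the equations~\eqref{eq:afluid} with zero
left side are the balance equations of this chain. Hence the fixed points
are exactly those stationary distributions~$y$ for which
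$\nu w_m=\lambda-u_m$. In stationarity the mean queue length has zero
drift, that is, $1-v_0=u_m+\nu w_m$. The condition is therefore
equivalent to $v_0=1-\lambda$.

{\em The estimation error.}
Let $y$ be the stationary distribution, and let $g_d$ be the probability
that $j-i\ge d$. The error $j-i$ is unchanged by an assignment, raised by
one at a service completion, and reset to zero by an update. A server
whose error is below~$m$ is busy. So for $1\le d\le m$, balancing the
flows into and out of $\{j-i\ge d\}$ gives $g_{d-1}-g_d=\delta g_d$.
Hence $g_d=a^d$ for $0\le d\le m$, or equivalently
\begin{equation}\label{eq:gap}
y_{i,m}+y_{i+1,m+1}=\delta a^{m+1-i}\quad(1\le i\le m),\qquad
y_{0,m}+y_{0,m+1}+y_{1,m+1}=a^m .
\end{equation}
Balance at $(0,m+1)$ gives $y_{1,m+1}=\delta y_{0,m+1}$, and so
\begin{equation}\label{eq:idle}
y_{0,m+1}=a^{m+1}-ay_{0,m},\qquad v_0=a^{m+1}+\delta ay_{0,m}.
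\end{equation}
This expresses everything in terms of the $y_{i,m}$.

Balance at $(m+1,m+1)$ gives $y_{m+1,m+1}=\nu y_{m,m}$. If $m\ge1$,
then~\eqref{eq:gap} with $i=m$ yields $y_{m,m}=\delta a/(1+\nu)$. Balance
at $(i,m)$ for $i<m$ reads $(\ind{i>0}+\delta+\nu)y_{i,m}=y_{i+1,m}$,
whence
\[
y_{i,m}=\frac{\delta ab^{m-i}}{1+\nu}\quad(1\le i\le m),\qquad
y_{0,m}=f_m(\nu).
\]
If $m=0$, then $\nu y_{0,0}=y_{1,1}=\delta a(1-y_{0,0})$, so
$y_{0,0}=\delta a/(\delta a+\nu)$.

{\em Choice of $m$ and $\nu$.}
In both cases $\nu\mapsto y_{0,m}$ is a bijection from $[0,\infty)$ onto
$(0,a^m]$. By~\eqref{eq:idle}, $\nu\mapsto v_0$ is then a bijection onto
$(a^{m+1},a^m]$. These intervals partition $(0,1]$. So exactly one pair
$(m,\nu)$ gives $v_0=1-\lambda$, and it has $m=m^*$.

For $m^*\ge1$ we have obtained the stated formulas. For $m^*=0$ the state
is determined by $y_{0,0}\in(0,1]$ through~\eqref{eq:idle}. Writing
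$y_{0,0}=f_0(\nu)$ gives the same formulas and~\eqref{eq:nu}, with $\nu$
now a parameter rather than the rate of the chain. Finally, if
$a^m=1-\lambda$, then $\nu=0$ solves~\eqref{eq:nu}, and substituting
$b=a$ gives the last assertion.
\end{proof}

The two consequences drawn in~\cite{BBL19} follow at once.

\begin{corollary}[Bounded queue length and no queueing for $\async$]
In the fixed point all queue lengths are at most $m^*+1$. If
$\delta\ge\lambda/(1-\lambda)$, then $y^*_{i,j}=0$ for all $j\ge2$.
\end{corollary}

\begin{proof}
The first claim is part of Proposition~\ref{prop:fp}. The condition in
the second means that $a\le1-\lambda$, so either $m^*=0$, or $m^*=1$ and
$\nu=0$.
\end{proof}

\section{Conclusions}
\label{sec:conc}

The queue length bound and the no-queueing threshold for synchronous
updates both come from the decrease of $\Phi_L$, at a general level and
at level one respectively. The asynchronous fixed point follows from the
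fact that assignments leave the estimation error unchanged. We do not
claim that the synchronous bound
$\lceil\lambda/((1-\lambda)\delta)\rceil$ is optimal when it exceeds one.
Convergence of asynchronous trajectories to their fixed point, which
\cite{BBL19} leaves open, is not addressed here.

\end{document}
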